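\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathscr U}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mb}{\overline{\mathfrak M}}
\newcommand{\Pb}{\overline P}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
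\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\title[Global Torelli for symplectic varieties]{A simpler proof of the global Torelli theorem for symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We simplify the proof of the global Torelli theorem of Bakker and Lehn for primitive symplectic varieties with $b_2\geq5$. Projectivity is obtained by averaging two K\"ahler classes, generic local triviality of algebraic families by differentiating the symplectic form, and limits of degenerating families by bounding two integrals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Beauville \cite{Bea00}, a normal complex variety $X$ is called \emph{symplectic} if its regular locus carries a holomorphic symplectic form $\sigma$ that extends holomorphically to a resolution. It is \emph{primitive symplectic} if it is also compact K\"ahler, $H^1(X,\sO_X)=0$, and $\sigma$ spans the holomorphic $2$-forms on $X^\reg$. Bakker and Lehn \cite{BL22} extended Verbitsky's global Torelli theorem \cite{Ver13} to these varieties. We give a simpler proof of their result.

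Let $(\Lambda,q)$ be a lattice of signature $(3,b-3)$. A \emph{marking} of $X$ is an isometry $\mu:H^2(X,\Z)_\tf\to\Lambda$, where the torsion-free quotient of $H^2(X,\Z)$ carries the Beauville--Bogomolov--Fujiki (BBF) form. Locally trivial deformations make the set $\M_\Lambda$ of isomorphism classes of marked primitive symplectic varieties a complex manifold, in general not Hausdorff. The period map
\[
P:\M_\Lambda\to\Omega:=\{[\sigma]\in\PP(\Lambda_\C)\mid q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\},\qquad (X,\mu)\mapsto\mu(H^{2,0}(X)),
\]
is a local isomorphism. It induces a map $\Pb$ on the Hausdorff manifold $\Mb_\Lambda$ obtained by identifying inseparable points. The group $\OO(\Lambda)$ acts on markings, and the monodromy group $\Mon(\M)$ of a connected component $\M$ is the stabilizer of $\M$.

\begin{theorem}[{\cite[Theorem 1.1]{BL22}}]\label{main}
Let $b=\rk\Lambda\geq5$, and let $\M$ be a connected component of $\M_\Lambda$.
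\begin{enumerate}
\item $\Mon(\M)$ has finite index in $\OO(\Lambda)$.
\item Varieties in the same fiber of $P:\M\to\Omega$ are bimeromorphic. Over a period of Picard rank zero, in particular over a Mumford--Tate general period, the fiber is exactly one point.
\item $\Pb:\Mb\to\Omega$ is an open embedding. The complement of its image is a countable set of periods of maximal Picard rank.
\item If one variety in $\M$ is $\Q$-factorial and terminal, then all are, and $\Pb:\Mb\to\Omega$ is an isomorphism.
\end{enumerate}
\end{theorem}

We keep the global strategy of \cite{BL22}: algebraic geometry shows that one fiber of $P$ is finite, and Ratner's theorem spreads this information over $\Omega$. That argument is short. Most of the work in \cite{BL22} goes into three geometric inputs, and we replace each of them by a direct argument.

\begin{enumerate}
\item[(i)] \emph{Projectivity.} Bakker and Lehn prove a singular version of the Demailly--P\u aun theorem, apply it to very general deformations using Fujiki relations for subvarieties, and return to the given variety by a limit of positive currents. But projectivity is only needed at a very general period orthogonal to a positive class $v$. There the Hodge group contains the rotations of $H^{1,1}(X,\R)$ about the axis $v$, and averaging a K\"ahler class with one of its rotations gives a multiple of $v$. This takes one application of the usual Demailly--P\u aun theorem on one resolution (Proposition~\ref{proj}).
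\item[(ii)] \emph{Local triviality on strata of the Hilbert scheme.} In \cite{BL22} this comes from a comparison between the deformations of $X$ and those of a $\Q$-factorial terminalization. We observe instead that the derivative of $\sigma$ is a cohomology class on $X$ itself. It therefore vanishes locally on $X$, and so does the Kodaira--Spencer class (Lemma~\ref{generic}). Thus parts (1)--(3) need neither terminalizations nor the existence of minimal models.
\item[(iii)] \emph{Limits of projective families.} The argument in \cite{BL22}, adapted from \cite{KLSV18}, uses limit mixed Hodge structures, the decomposition theorem, the structure of the algebra generated by $H^2$, and uniruledness of exceptional divisors. We use only that two integrals involving $\sigma$ are functions of the period, and hence bounded (Proposition~\ref{fill}).
\end{enumerate}

No result of \cite{BL22} is assumed. Besides foundational material, we quote the theorems of Demailly--P\u aun, Borel and Ratner, Namikawa's projectivity criterion for Moishezon spaces, and Koll\'ar's effective very ampleness. For the surjectivity in (4) we also quote semistable reduction, the existence of minimal models over a curve and of terminalizations, and Namikawa's results on deforming the latter. Each of these, or a counterpart, also enters the original proof.

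\subsection*{Previous work}
For manifolds, surjectivity of the period map is due to Huybrechts \cite{Huy99} and the Torelli theorem to Verbitsky \cite{Ver13}; see also \cite{Huy12,Loo21}. Menet \cite{Men20} treated orbifolds, and \cite{BL21} treats varieties with an irreducible symplectic resolution. These proofs rest on twistor families. We know of no earlier proof in full generality other than \cite{BL22}.

The use of the Demailly--P\u aun theorem to prove projectivity goes back to the erratum to \cite{Huy99}, and Mumford--Tate invariance of integrals over subvarieties is used in \cite[\S5]{BL22}. The averaging is what we add in (i). The mechanism in (ii) is related to Namikawa's proof of \cite[Lemma 1]{Nam06} in the $\Q$-factorial terminal case. The link between bounded volume and canonical limits in (iii) is known for Calabi--Yau manifolds from work of Wang, Tosatti and Takayama \cite{Wan97,Tos15,Tak15}. Ratner theory was brought into the subject by Verbitsky \cite{Ver15,Ver17}.

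\subsection*{Outline}
Sections~\ref{sec prelim} and~\ref{sec local} contain the local theory that underlies the statement of the theorem. Its results are known, and we include short proofs. Sections~\ref{sec proj}, \ref{sec alg} and~\ref{sec degen} carry out (i), (ii) and (iii). Theorem~\ref{main} is proved in Section~\ref{sec torelli}.

\subsection*{Notation and conventions}
Varieties are reduced and irreducible, and $\dim X=2n$. A proper flat family is \emph{locally trivial} if it is a product over the base in an analytic neighborhood of each point of the total space. A normal variety is \emph{$\Q$-factorial} if each reflexive sheaf of rank one has an invertible reflexive power. We identify $p=[\sigma]\in\Omega$ with the oriented positive plane in $\Lambda_\R$ spanned by $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. Its \emph{Picard rank} is $\rk(\Lambda\cap p^\perp)$, which is maximal exactly when the plane is rational. The manifold $\Omega$ is homotopy equivalent to $S^2$.

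\section{Preliminaries}\label{sec prelim}

\subsection{Rational singularities}\label{hodge}
Symplectic varieties have rational Gorenstein singularities \cite[Proposition 1.3]{Bea00}. Let $X$ be a compact K\"ahler variety with rational singularities and $\pi:Y\to X$ a K\"ahler resolution. We use the following facts.
\begin{enumerate}
\item[(a)] Holomorphic forms on $X^\reg$ extend to $Y$ \cite[Corollary 1.8]{KS21}.
\item[(b)] The map $\pi^*:H^2(X,\Z)\to H^2(Y,\Z)$ is an injection of pure Hodge structures, and $H^{i,j}(X)=H^j(X,\Omega_X^{[i]})$ for $i+j\leq2$, where $\Omega_X^{[i]}$ is the sheaf of reflexive forms \cite[Lemma 2.1, Corollary 2.3]{BL21}. In particular $H^{2,0}(X)=H^{2,0}(Y)$, and integral $(1,1)$-classes on $X$ come from line bundles.
\item[(c)] Small deformations of $X$ are K\"ahler \cite[Proposition 5]{Nam01}.
\item[(d)] If $X$ is Moishezon, it is projective \cite[Theorem 1.6]{Nam02}.
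\end{enumerate}

\subsection{Resolutions}\label{res}
From now on $\pi:Y\to X$ is the functorial resolution (\cite{BM97}, \cite[Theorem 3.45]{Kol07}). It is obtained by blowing up centers over the singular locus, has a simple normal crossing exceptional divisor, and commutes with smooth morphisms, in particular with isomorphisms. If $X$ is compact K\"ahler, there is an exceptional divisor $E$ with $-E$ relatively ample. Taking a large multiple of any K\"ahler class, we obtain a K\"ahler class $\kappa\in H^{1,1}(X,\R)$ such that
\begin{equation}\label{kappa}
\pi^*\kappa-[E]\ \text{ is a K\"ahler class on }Y.
\end{equation}
A locally trivial family $\sX\to B$ over a small ball is topologically trivial \cite[Proposition 5.1]{AV21}. By functoriality, resolving its total space gives a smooth family $\sY\to B$ of the resolutions $Y_t\to X_t$, in which the exceptional prime divisors also form smooth families.

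\section{Local Torelli and the Hausdorff reduction}\label{sec local}

Let $X$ be a primitive symplectic variety. The first proposition is proved as in \cite[\S4]{BL21} and \cite[\S\S4--5]{BL22}.

\begin{proposition}\label{local}
The base $\Def^\lt(X)$ of the locally trivial Kuranishi family is smooth of dimension $b_2(X)-2$. Near the origin the fibers are primitive symplectic, the family is universal for each of them, and the period map to $\PP H^2(X,\C)$ is an immersion.
\end{proposition}

\begin{proof}
The family exists by \cite[(0.3)]{FK87}. The form $\sigma$ identifies $T_X$ with $\Omega_X^{[1]}$. Thus $H^0(T_X)=0$, which gives universality, and the tangent space $H^1(T_X)$ is $H^{1,1}(X)$. For a locally trivial deformation $X_A$ over an Artin ring $A$, the modules $H^j(\Omega^{[i]}_{X_A/A})$ with $i+j=2$ are free and commute with base change \cite[Lemma 2.4]{BL21}. So $\sigma$ lifts to $X_A$, and $H^1(T_{X_A/A})\cong H^1(\Omega^{[1]}_{X_A/A})$ commutes with base change. The $T^1$-lifting theorem \cite{Ran92,Kaw92} gives smoothness.

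The nearby fibers $X_t$ are K\"ahler, and the Hodge numbers of $Y_t$ are constant. Hence $\sigma$ extends to a relative form. Its $n$th power generates the relative dualizing sheaf along $X$, hence near $X$, so the $X_t$ are primitive symplectic. The differential of the period map at the origin is the isomorphism $H^1(T_X)\cong H^{1,1}(X)$. The period map is therefore an immersion near the origin. Consequently the classifying map to $\Def^\lt(X_t)$ at a nearby point $t$ is an immersion between manifolds of equal dimension, that is, a local isomorphism.
\end{proof}

The BBF form is the form $q$ in the next proposition. The divisibility argument is classical for manifolds; compare \cite{Bea83,Fuj87,Bog96}.

\begin{proposition}\label{bbf}
There are a primitive integral quadratic form $q$ on $H^2(X,\Z)_\tf$ and a constant $c>0$, invariant under locally trivial deformation, such that
\begin{equation}\label{fujiki}
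\int_X\alpha^{2n}=c\,q(\alpha)^n.
\end{equation}
The signature of $q$ is $(3,b_2(X)-3)$. Moreover $q(\sigma)=0$, $q(\sigma,\bar\sigma)>0$, and $H^{1,1}(X)=\{\sigma,\bar\sigma\}^\perp$.
\end{proposition}

\begin{proof}
The periods of small deformations form a smooth hypersurface germ $D\subset\PP H^2(X,\C)$, with tangent hyperplane $H^{2,0}\oplus H^{1,1}$. Since $\sigma_t^{n+1}=0$ on $Y_t$, the polynomial $F(\alpha)=\int_X\alpha^{2n}$ vanishes to order at least $n$ along $D$. So $q^n$ divides $F$ for an irreducible polynomial $q$ vanishing on $D$. If $q$ were linear, it would vanish on $H^{1,1}$, whereas $F(\kappa)>0$. Thus $q$ is quadratic and $F=cq^n$. As $F$ is rational, we can scale $q$ to be primitive integral with $q(\kappa)>0$, and then $c>0$.

The circle defining the Hodge structure preserves $F$, hence $q$. This gives $q(\sigma)=0$ and $\sigma\perp H^{1,1}$. By \eqref{fujiki}, $q(\sigma,\bar\sigma)$ is a positive multiple of $\int\sigma\bar\sigma\kappa^{2n-2}>0$. This sign and $F$ determine $q$, which is therefore deformation invariant.

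For projective $X$ the signature is given by \cite[Theorem 2]{Sch20}, so it remains to find a projective deformation. The hyperplane $\kappa^\perp$ meets $D$ transversally. A rational class $\kappa'$ close to $\kappa$ is thus of type $(1,1)$ on some nearby $X_t$, and $\pi^*\kappa'-[E]$ is K\"ahler on $Y_t$ by openness of the K\"ahler condition. Then $Y_t$ is projective, and so is $X_t$ by \ref{hodge}(d).
\end{proof}

The marked Kuranishi spaces now glue to the manifold $\M_\Lambda$, and $P$ is a local isomorphism.

\subsection{Inseparable points}
We follow the method of \cite{BR75} and \cite[Theorem 4.3]{Huy99}.

\begin{lemma}\label{insep}
If $(X,\mu)$ and $(X',\mu')$ are inseparable in $\M_\Lambda$, then $X$ and $X'$ are bimeromorphic. If their common period $p$ has Picard rank zero, the two points are equal.
\end{lemma}

\begin{proof}
View both Kuranishi families over a ball $B\subset\Omega$ around $p$. There are $t_i\to p$ and marked isomorphisms $\phi_i:X_{t_i}\to X'_{t_i}$. These lift to the resolutions; let $Z_i\subset Y_{t_i}\times Y'_{t_i}$ be the graphs. By Kodaira--Spencer stability there are K\"ahler forms $\omega_t$ on $Y_t$, smooth in $t$, of class $\pi^*\kappa_t-[E]$, where $\kappa_t$ is the $(1,1)$-part of $\kappa$ on $X_t$. Choose $\omega'_t$ likewise, and put $\eta_t=\pr_1^*\omega_t+\pr_2^*\omega'_t$.

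The volumes $\int_{Y_{t_i}}(\omega_{t_i}+\phi_i^*\omega'_{t_i})^{2n}$ of the $Z_i$ are bounded. Indeed, $\phi_i^*$ is the fixed map $\mu^{-1}\mu'$ on $H^2(X',\R)$, and it matches up the finitely many exceptional prime divisors. By Bishop's compactness theorem, a subsequence of the $Z_i$ converges to an effective cycle $Z$ on $Y\times Y'$. Integrating $\pr_1^*\omega_t^{2n}$ and $\pr_2^*(\omega'_t)^{2n}$ shows that $Z$ has degree one over each factor.

Choose the symplectic forms $\sigma_t,\sigma_t'$ holomorphically in $t$ and with the same class in $\Lambda_\C$. Then $\tau_t=\pr_1^*\sigma_t-\pr_2^*\sigma'_t$ vanishes on $Z_i$ for $t=t_i$, so $\int_Z\tau_p\bar\tau_p\eta_p^{2n-2}=0$. The integrand is nonnegative, so $\tau_p$ vanishes on each component of $Z$. On the component dominating $Y$ we get $\pr_2^*(\sigma')^n=\pr_1^*\sigma^n\ne0$, so this component also dominates $Y'$. It defines a bimeromorphic map $\phi:X\dashrightarrow X'$ with $\phi^*\sigma'=\sigma$.

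Suppose $p$ has Picard rank zero. Then $X$ and $X'$ contain no compact curves, since the $q$-dual of a curve is a nonzero rational $(1,1)$-class. Resolve $\phi$ by a projective modification of $X$. Its fibers are connected and projective, so they map to points of $X'$, and $\phi$ is a morphism by normality. The same holds for $\phi^{-1}$. Finally, $\mu\phi^*(\mu')^{-1}$ fixes the plane $p$ pointwise. Its fixed subspace is rational and has orthogonal complement contained in $p^\perp$, so it is all of $\Lambda_\Q$. Thus $\phi$ respects the markings.
\end{proof}

\begin{corollary}\label{haus}
Inseparability is an equivalence relation. The quotient $\Mb_\Lambda$ is Hausdorff, and $\Pb$ is a local isomorphism.
\end{corollary}

\begin{proof}
Let $s,s'$ be continuous sections of $P$ over a ball $B$. The periods of Picard rank zero form a dense connected subset $B_0\subset B$, the complement of countably many complex hypersurfaces. The set $\{s=s'\}$ is open, and by Lemma~\ref{insep} its intersection with $B_0$ is closed in $B_0$. So either $s(B)$ and $s'(B)$ are disjoint, or $s=s'$ on $B_0$. In the second case $s(t)$ and $s'(t)$ are inseparable for every $t\in B$. This dichotomy gives transitivity, shows that the images of the sets $s(B)$ are open charts of the quotient, and separates distinct points of a fiber of $\Pb$.
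\end{proof}

\subsection{\texorpdfstring{$\Q$}{Q}-factoriality}
The criterion in the next proof is that of \cite[(12.1.6)]{KM92} in the projective case.

\begin{lemma}\label{qfact}
Being $\Q$-factorial and being terminal are locally constant conditions on $\M_\Lambda$.
\end{lemma}

\begin{proof}
For terminality this follows from local triviality. Let $\square$ be the Laplace operator of $q$, acting on polynomials on $H^2(X,\Q)$, and define
\[
r:H^2(Y,\Q)\to H^2(X,\Q)^\vee,\qquad r(\beta)=\square^{n-1}\Big(\alpha\mapsto\int_Y\beta\cdot\pi^*\alpha^{2n-1}\Big).
\]
Up to a twist this is a morphism of Hodge structures. For $\beta=\pi^*\beta_0$, the polynomial in parentheses is $c\,q(\beta_0,\alpha)q(\alpha)^{n-1}$. Since $\square(\lambda q^k)=2k(2k+b)\lambda q^{k-1}$ for a linear form $\lambda$, the map $r\pi^*$ is bijective. So $\ker r$ is a rational Hodge complement to $\pi^*H^2(X,\Q)$. It has type $(1,1)$ and is therefore spanned by classes of line bundles.

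By taking reflexive hulls of pushforwards and pullbacks, we see that $X$ is $\Q$-factorial if and only if $\Pic(Y)_\Q$ is spanned by $\pi^*\Pic(X)_\Q$ and the exceptional divisors. By the previous paragraph and $H^1(\sO_Y)=0$, this holds if and only if $H^2(Y,\Q)$ is spanned by $\pi^*H^2(X,\Q)$ and the exceptional divisors. The last condition is locally constant by \ref{res}.
\end{proof}

\section{Projectivity by averaging}\label{sec proj}

Assume from now on that $b\geq5$. For $v\in\Lambda$ with $q(v)>0$, put $\Omega_v=\Omega\cap\PP(v^\perp)$. This is a union of two bounded symmetric domains of dimension $b-3$, each homogeneous under $G_v=\SO(v_\R^\perp)^\circ$. For $\ell\in\Lambda$ with $q(\ell)>0$, put
\[
T_\ell=\{p\in\Omega\mid\ell\in p\}=\{[\ell+iy]\mid y\in\ell_\R^\perp,\ q(y)=q(\ell)\}.
\]
Allowing $y$ to be complex gives a chart of the quadric $q=0$. So $T_\ell\subset\Omega$ is locally isomorphic to $\R^{b-2}\subset\C^{b-2}$. Likewise, $T_\ell\cap\Omega_v$ is nonempty exactly when $\ell\perp v$, and then
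\begin{equation}\label{real}
T_\ell\cap\Omega_v\subset\Omega_v\ \text{ is locally biholomorphic to }\ \R^{b-3}\subset\C^{b-3}.
\end{equation}
Write $\SO(p)$ for the circle that rotates the plane $p$ and fixes $p^\perp$.

\begin{definition}
A period $p\in\Omega_v$ is \emph{$v$-general} if it lies on no $T_\ell$ and every $\SO(p)$-invariant polynomial on $\Lambda_\R$ with rational coefficients is $G_v$-invariant.
\end{definition}

The $v$-general periods are dense in $\Omega_v$. Indeed, the $p$ for which a given polynomial is $\SO(p)$-invariant form a real analytic set. If this set has an interior point $p$, it contains a component of $\Omega_v$. The polynomial is then invariant under all $G_v$-conjugates of $\SO(p)$, and these generate $G_v$. Density now follows from \eqref{real} and Baire's theorem. Applying the definition to linear polynomials shows that $\Lambda_\Q\cap p^\perp=\Q v$ for $v$-general $p$.

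We use the theorem of Demailly and P\u aun \cite[Theorem 0.1]{DP04}: \emph{the K\"ahler cone of a compact K\"ahler manifold is a connected component of the set of real $(1,1)$-classes $\alpha$ with $\int_Z\alpha^{\dim Z}>0$ for all closed subvarieties $Z$.}

\begin{proposition}\label{proj}
If $(X,\mu)$ has $v$-general period $p$, then $X$ is projective and one of $\pm\mu^{-1}(v)$ is ample.
\end{proposition}

\begin{proof}
We suppress $\mu$. Write $H^{1,1}(X,\R)=\R v\oplus N$, where $N=(p+\R v)^\perp$ is negative definite of dimension $b-3\geq2$. Write the class in \eqref{kappa} as $\kappa=av+\beta$ with $\beta\in N$. For a closed subvariety $Z\subset Y$, consider the polynomial
\[
\alpha\mapsto\int_Z(\pi^*\alpha-[E])^{\dim Z}
\]
on $H^2(X,\R)$. It has rational coefficients. It is $\SO(p)$-invariant, because only terms of type $(\dim Z,\dim Z)$ contribute. Hence it is invariant under $\SO(N)\subset G_v$.

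The $(1,1)$-classes $\pi^*(g\kappa)-[E]$, for $g\in\SO(N)$, are therefore positive on every $Z$. They form a connected set containing a K\"ahler class, so they are all K\"ahler. Choose $g$ with $g\beta=-\beta$. Then
\[
\tfrac12\big(\pi^*\kappa-[E]\big)+\tfrac12\big(\pi^*(g\kappa)-[E]\big)=a\pi^*v-[E]
\]
is K\"ahler, and it stays so if $a$ is replaced by a nearby rational number. Thus $Y$ is projective by Kodaira's theorem, and $X$ is projective by \ref{hodge}(d). An ample class on $X$ lies in $\Q v$.
\end{proof}

\section{Algebraic families}\label{sec alg}

\begin{lemma}\label{generic}
Let $f:\sX\to S$ be a flat projective morphism to an algebraic variety. Suppose the fibers over a Zariski dense set are primitive symplectic. Then over a smooth dense Zariski open subset of $S$, the morphism $f$ is a locally trivial family of primitive symplectic varieties.
\end{lemma}

\begin{proof}
Shrink $S$ so that it is smooth, the fibers are normal and connected, $R^2f_*\C$ is a local system, and the resolution $\pi:\sY\to\sX$ gives a smooth family $g:\sY\to S$ of resolutions of the fibers. Then $\sX$ is normal, and the smooth locus $\sU$ of $f$ has complement of codimension at least two. The fibers of $g$ have $h^{1,0}=0$ and $h^{2,0}=1$, so we may assume that $g_*\Omega^2_{\sY/S}$ has a generator $\sigma$. The points $s$ for which $\sigma_s$ degenerates somewhere on $X_s^\reg$ form a constructible set that misses a Zariski dense set. After removing its closure, all fibers are primitive symplectic.

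We now work analytically near a point $s\in S$. By \ref{hodge}(b), $R^2f_*(f^{-1}\sO_S)=R^2f_*\C\otimes\sO_S$ is a flat subbundle of $R^2g_*\C\otimes\sO_S$ containing $\sigma$. By rationality of the singularities and base change, $R^2f_*\sO_\sX=R^2g_*\sO_\sY$. Let $\xi$ be a vector field near $s$. The Gauss--Manin derivative $\nabla_\xi\sigma$ is a section of the middle term of the exact sequence
\[
R^1f_*(\sO_\sX/f^{-1}\sO_S)\to R^2f_*(f^{-1}\sO_S)\to R^2f_*\sO_\sX.
\]
By Griffiths transversality it maps to zero, so near $s$ it comes from a section $u$ of the first term. The relative differential gives a section $du$ of $R^1f_*\Omega^1_{\sX/S}$. Up to sign, $\pi^*du$ is the image of $\nabla_\xi\sigma$ in $F^1/F^2=R^1g_*\Omega^1_{\sY/S}$. By Griffiths' formula, this image is the contraction of $\sigma$ with the Kodaira--Spencer class $\rho(\xi)\in R^1g_*T_{\sY/S}$.

Each point of $X_s$ has a neighborhood $V\subset\sX$ on which the cohomology class $du$ vanishes. On $V\cap\sU$ the map $\pi$ is an isomorphism and $\sigma$ is nondegenerate, so $\rho(\xi)$ restricts to zero there. This says that $\xi$ lifts to a holomorphic vector field on $V\cap\sU$. The lift extends to $V$ by normality. Composing the flows of such lifts of the coordinate vector fields of $S$ trivializes $f$ near the given point.
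\end{proof}

Fix a component $\M$ of $\M_\Lambda$, and let $\M^+=\OO(\Lambda)\cdot\M$. The numbers $n$ and $c$ are constant on $\M^+$. We need two standard results.
\begin{itemize}
\item There is $m=m(n)$ such that $L^m$ is very ample for every ample line bundle $L$ on a projective $2n$-fold with canonical singularities and trivial canonical bundle \cite[Theorem 1.1, Lemma 1.2]{Kol93}.
\item The quotient of a bounded symmetric domain by a torsion-free arithmetic group is quasi-projective \cite{BB66}, and every holomorphic map to it from an algebraic variety is algebraic \cite[Theorem 3.10]{Bor72}.
\end{itemize}

\begin{proposition}\label{family}
Let $v\in\Lambda$ with $q(v)>0$, and let $\Gamma$ be a torsion-free subgroup of finite index in the stabilizer of $v$ in $\OO(\Lambda)$. There are a smooth quasi-projective scheme $S$, a projective locally trivial family of primitive symplectic varieties over $S$, and an algebraic map $\wp:S\to\Gamma\backslash\Omega_v$ with the following property. Over
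\[
\widetilde S=S\times_{\Gamma\backslash\Omega_v}\Omega_v
\]
the family has a marking whose period map is the second projection. The resulting map $\widetilde S\to\M^+$ is $\Gamma$-equivariant, and its image contains all points of $\M^+$ with $v$-general period.
\end{proposition}

\begin{proof}
Let $(X,\mu)\in\M^+$ have $v$-general period. By Proposition~\ref{proj}, $X$ has a projective embedding with hyperplane class $\pm m\mu^{-1}(v)$. Its degree is $d=c\,q(mv)^n$, so we may take the ambient space to be $\PP^{d+2n-1}$. Subvarieties of fixed dimension and degree have finitely many Hilbert polynomials. These embedded varieties therefore form a subset $\Sigma$ of a Hilbert scheme of finite type.

Apply Lemma~\ref{generic} to the irreducible components of the Zariski closure of $\Sigma$, and repeat with the part of $\Sigma$ not yet covered. By Noetherian induction, $\Sigma$ is covered by finitely many smooth locally closed subvarieties, each of which meets $\Sigma$ and carries a locally trivial family of primitive symplectic varieties. Let $S_0$ be their disjoint union.

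Let $\widetilde S$ be the space of pairs $(s,\mu)$, where $s\in S_0$ and $\mu$ is a marking of $X_s$ that sends the hyperplane class to $\pm mv$. It maps to $\M^+$, because each component of $S_0$ meets $\Sigma$. It is a principal covering of $S_0$ whose group is the stabilizer of $\{\pm v\}$. So $S=\Gamma\backslash\widetilde S$ is a finite covering of $S_0$, and is quasi-projective by the Riemann existence theorem. The period map $\widetilde S\to\Omega_v$ descends to $\wp$, which is algebraic by Borel's theorem. Since $\Gamma$ acts freely and properly on $\Omega_v$, the space $\widetilde S$ is the stated fiber product.
\end{proof}

\begin{corollary}\label{finite}
The fiber of $P:\M^+\to\Omega$ over a $v$-general period $p$ is finite.
\end{corollary}

\begin{proof}
The fiber of $\widetilde S\to\Omega_v$ over $p$ is a fiber of $\wp$, so it has finitely many connected components. It maps continuously onto the fiber of $P$, which is discrete.
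\end{proof}

\section{Projective degenerations}\label{sec degen}

This section is needed only for the surjectivity in Theorem~\ref{main}(4). It uses the following results.
\begin{enumerate}
\item[(A)] Let a smooth variety be projective with connected fibers over a smooth curve $C$, and suppose the general fiber has a good minimal model of Kodaira dimension zero. Then finitely many flips and divisorial contractions over $C$ lead to a terminal variety $\sX$ with $K_\sX\sim_{\Q,C}0$ \cite[Corollary 1.6]{Fjn11}.
\item[(B)] A projective symplectic variety $X_0$ has a crepant projective birational morphism $X_0'\to X_0$ from a $\Q$-factorial terminal symplectic variety \cite[Corollary 1.4.3]{BCHM10}. All small deformations of $X'_0$ are locally trivial, and the morphism extends to a fiberwise bimeromorphic morphism of Kuranishi families over a finite surjective map $\Def(X_0')\to\Def(X_0)$ \cite[Main Theorem, Theorem 1]{Nam06}.
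\end{enumerate}
The first and last steps below follow \cite{KLSV18} and \cite[\S7]{BL22}. The simplification is in the second.

\begin{proposition}\label{fill}
Let $C$ be a smooth algebraic curve, $0\in C$, and $\Delta$ a small disk around $0$. Let $\sX^\circ\to C\setminus\{0\}$ be a projective locally trivial family of $\Q$-factorial terminal primitive symplectic varieties, one of which has Picard rank one. Suppose the family has a marking over $\Delta^*$ whose period map extends holomorphically to $\Delta\to\Omega$. Then, after shrinking $\Delta$ and making a finite base change, $\sX^\circ|_{\Delta^*}$ extends to a locally trivial family of primitive symplectic varieties over $\Delta$.
\end{proposition}

\begin{proof}
All but countably many fibers have Picard rank one. We shrink $C$ and $\Delta$ around $0$ without further mention.

\medskip\noindent\emph{Step 1. A model with trivial canonical bundle.}
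Apply semistable reduction \cite{KKMS73} to a resolution of $\sX^\circ$, and then apply (A). After a finite base change we obtain a projective morphism $f:\sX\to C$, birational to $\sX^\circ$ over $C$, with $\sX$ terminal, $K_\sX\sim_\Q0$, and $X_0$ reduced and connected.

For very general $t$, the birational map $X_t^\circ\dashrightarrow X_t$ between terminal minimal varieties is an isomorphism in codimension one \cite[Corollary 3.54]{KM98}. As $X_t^\circ$ is $\Q$-factorial of Picard rank one, an ample divisor on $X_t$ has ample strict transform. So the map is an isomorphism, and we may assume $\sX=\sX^\circ$ away from $0$. Now $K_\sX$ is trivial on the generic fiber, so it is represented by an integral divisor supported on $X_0$. This divisor is a rational multiple of $X_0$ because $K_\sX\sim_\Q0$, and an integral multiple because $X_0$ is reduced. Hence $\omega_{\sX/C}$ has a generator $\theta$. Terminal singularities are Cohen--Macaulay, so $X_0$ is Gorenstein and $\theta_0$ generates $\omega_{X_0}$.

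\medskip\noindent\emph{Step 2. The fiber $X_0$ is symplectic.}
Work over $\Delta$, with coordinate $t$. Lift the extended period map to a holomorphic map $\Delta\to\Lambda_\C\setminus\{0\}$. This determines a relative symplectic form $\sigma$ over $\Delta^*$. Let $\omega$ be the Fubini--Study form of a relative projective embedding of $\sX$. Its class on the fibers over $\Delta^*$ is constant under the marking. By \eqref{fujiki}, the integrals
\[
I(t)=\int_{X_t}\sigma_t\bar\sigma_t\,\omega^{2n-2},\qquad J(t)=\int_{X_t}(\sigma_t\bar\sigma_t)^n
\]
are fixed polynomials in the classes of $\sigma_t$ and $\bar\sigma_t$, and $J(t)$ is a positive constant times $q(\sigma_t,\bar\sigma_t)^n$. So both have finite limits at $0$, and the limit of $J$ is positive.

Up to a constant, $I(t)$ is the squared $L^2$-norm of $\sigma_t$. By Fubini's theorem, the coefficients of $\sigma$ are square integrable near each point of $X_0^\reg$, where $f$ is smooth. Hence $\sigma$ extends holomorphically to the whole smooth locus of $f$. Write $\sigma^n=h\theta$ there. The complement of this locus has codimension at least two, so $h$ extends to $f^{-1}(\Delta)$ and is a holomorphic function of $t$ alone.

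Since $\sX$ is terminal, $\theta\wedge dt$ is holomorphic on a resolution, and so it is square integrable over $\Delta$. This means that
\[
\int_\Delta\frac{J(t)}{|h(t)|^2}\,i\,dt\wedge d\bar t<\infty,
\]
which forces $h(0)\neq0$. Thus $\sigma_0$ is nondegenerate on $X_0^\reg$, and it is closed by continuity. Fatou's lemma now gives
\[
\int_{X_0^\reg}\theta_0\wedge\bar\theta_0\leq\lim_{t\to0}\frac{J(t)}{|h(t)|^2}<\infty.
\]
A square integrable holomorphic form of top degree extends to any resolution. In particular, $\theta_0$ is a section of the dualizing sheaf of the normalization of $X_0$. The direct image of that sheaf is $\mathfrak c\,\omega_{X_0}$, where $\mathfrak c$ is the conductor. As $\theta_0$ generates $\omega_{X_0}$, the conductor is trivial and $X_0$ is normal. The extension of $\theta_0$ then shows that its singularities are canonical, hence rational. By \ref{hodge}(a), $X_0$ is symplectic.

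\medskip\noindent\emph{Step 3. A locally trivial model.}
By (B), after a finite base change there are a locally trivial family $\sX'\to\Delta$ with symplectic central fiber and a fiberwise bimeromorphic morphism $\sX'\to\sX$. The resolutions of the $X'_t$ have $h^{1,0}=0$ and $h^{2,0}=1$ for $t\ne0$, hence for $t=0$. So $X'_0$ is primitive symplectic, and so are the nearby fibers. They are projective by \ref{hodge}(d). For $t\neq0$, the crepant morphism $X'_t\to X_t$ is small because $X_t$ is terminal. It is then an isomorphism because $X_t$ is $\Q$-factorial. Thus $\sX'$ is the required extension.
\end{proof}

\section{Monodromy and the Torelli theorem}\label{sec torelli}

\subsection{Orbit closures}
Ratner's theorem \cite{Rat91} says the following. If $\Gamma$ is a lattice in a connected Lie group $G$, and $H\subset G$ is generated by unipotent one-parameter subgroups, then $\overline{\Gamma H}=\Gamma R$ for a closed connected subgroup $R\supset H$ in which $\Gamma\cap R$ is a lattice. We recall Verbitsky's application of it \cite{Ver15,Ver17}.

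\begin{proposition}\label{orbits}
Let $\Gamma\subset\OO(\Lambda)$ have finite index, and let $p\in\Omega$. If $p\cap\Lambda_\Q=0$, then $\Gamma p$ is dense in $\Omega$. If $p\cap\Lambda_\Q=\Q\ell$ with $0\ne\ell\in\Lambda$, then $\overline{\Gamma p}\supset T_\ell$.
\end{proposition}

\begin{proof}
Take $G=\SO(\Lambda_\R)^\circ$ and replace $\Gamma$ by $\Gamma\cap G$. The group $H=\SO(p^\perp)^\circ\cong\SO(1,b-3)^\circ$ fixes $p$, and is generated by unipotent one-parameter subgroups since $b\geq5$. So $\overline{\Gamma p}\supset Rp$, with $R$ as above. As an $H$-module, $\mathfrak g/\mathfrak h=\mathfrak{so}(p)\oplus(p\otimes p^\perp)$, and $p^\perp$ is absolutely irreducible. Therefore $R$ is one of
\[
H,\qquad\SO(p)\times H,\qquad\SO(w^\perp)^\circ\ \ (0\neq w\in p),\qquad G.
\]
By the Borel density theorem for the lattice $\Gamma\cap R$, the derived Lie algebra of $R$ is defined over $\Q$. The subspace of $\Lambda_\R$ it annihilates is thus rational. In the four cases this subspace is $p$, $p$, $\R w$ and $0$. Hence $R=G$ if $p\cap\Lambda_\Q=0$, and $R\supset\SO(\ell_\R^\perp)^\circ$ if $p\cap\Lambda_\Q=\Q\ell$. These groups act transitively on $\Omega$ and $T_\ell$, respectively.
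\end{proof}

\subsection{Proof of Theorem \ref{main}}
We now run the argument of \cite[\S8]{BL22}.

\medskip\noindent\emph{Step 1. The map $\Pb:\Mb^+\to\Omega$ is a finite covering over an open set $W$ whose complement lies in $\bigcup_\ell T_\ell$.}

Here $\Mb^+$ is the Hausdorff reduction of $\M^+$. Let $\nu(p)\in\{0,1,\dots,\infty\}$ be the number of its points over $p$. The function $\nu$ is $\OO(\Lambda)$-invariant. It is lower semicontinuous, because $\Pb$ is a local homeomorphism with Hausdorff source. Choose a positive $v\in\Lambda$ and a $v$-general period $p_0$. Then $d=\nu(p_0)$ is finite by Corollary~\ref{finite}. The open set $\{\nu>d\}$ misses the dense orbit of $p_0$, so it is empty. Hence $W=\{\nu=d\}$ is open, invariant and nonempty. It contains every point with dense orbit, so its complement lies in $\bigcup_\ell T_\ell$. Near a point of $W$ there are $d$ disjoint local sections of $\Pb$, and they exhaust the fibers. So $\Pb$ is a covering of degree $d$ over $W$.

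\medskip\noindent\emph{Step 2. The index of $\Mon(\M)$ is $d$, and $\Pb$ is injective on $\Mb$.}

The countably many submanifolds $T_\ell$ have real codimension $b-2\geq3$. By transversality, paths and disks can be moved off all of them, keeping fixed a boundary that lies in $W$. Thus $W$ is simply connected, and it meets each ball in a dense connected set. The second property shows that the preimage of $W$ in any component of $\Mb^+$ is nonempty and connected. By the first, this preimage maps isomorphically to $W$.

So $\M^+$ has exactly $d$ components. They are permuted transitively by $\OO(\Lambda)$, which proves (1). If two points of $\Mb$ had the same period, disjoint local sections through them would give two points of $\Mb$ over a point of $W$. Hence $\Pb:\Mb\to\Omega$ is an open embedding.

\medskip\noindent\emph{Step 3. Every period outside $P(\M)$ is a rational plane.}

The set $A=\Omega\setminus P(\M)$ is closed, $\Mon(\M)$-invariant, and not all of $\Omega$. By Step 2 and Proposition~\ref{orbits}, it lies in $\bigcup_\ell T_\ell$. In particular it contains no $v$-general period, for any positive $v\in\Lambda$.

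Given such a $v$, apply Proposition~\ref{family} with $\Gamma\subset\Mon(\M)$. The preimage of $\M$ in $\widetilde S$ is open, closed and $\Gamma$-invariant, so it is the preimage of a union $S_\M$ of components of $S$. The constructible set $\wp(S_\M)$ contains the images of all $v$-general periods. It therefore contains a dense Zariski open subset of $\Gamma\backslash\Omega_v$. It follows that $A\cap\Omega_v$ lies in a nowhere dense complex analytic subset of $\Omega_v$.

If some $p\in A$ were not rational, $A$ would contain some $T_\ell$ by Proposition~\ref{orbits}. Choose a positive $v\in\Lambda$ orthogonal to $\ell$. By \eqref{real}, $T_\ell\cap\Omega_v$ lies in no nowhere dense complex analytic subset of $\Omega_v$, a contradiction. There are countably many rational planes, so (3) holds.

Part (2) follows. Points in a fiber of $P|_\M$ are inseparable by Step 2, so Lemma~\ref{insep} applies to them, and periods of Picard rank zero do not lie in $A$.

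\medskip\noindent\emph{Step 4. The $\Q$-factorial terminal case.}

If one variety in $\M$ is $\Q$-factorial and terminal, all are, by Lemma~\ref{qfact}. Suppose $p\in A$. Since $p$ is rational, it lies in $\Omega_v$ for some positive $v\in\Lambda$. By Step 3, a component $S_1$ of $S_\M$ dominates the component of $\Gamma\backslash\Omega_v$ containing the image of $p$, and some fiber over $S_1$ has Picard rank one. Embed $S_1$ as a dense open subset of a variety $\overline S_1$ that is projective, hence surjective, over this component.

Choose an irreducible curve in $\overline S_1$ through a point over $p$ and a point of $S_1$ of Picard rank one. Normalizing it and removing finitely many points gives a smooth pointed curve $(C,0)$ and a map $C\setminus\{0\}\to S_1$. On a disk $\Delta$ around $0$, the map $C\to\Gamma\backslash\Omega_v$ lifts to $\Omega_v$ with $0\mapsto p$. This defines a map $\Delta^*\to\widetilde S$, hence a marking of the family over $\Delta^*$ with moduli points in $\M$. By Proposition~\ref{fill}, after a finite base change the family extends locally trivially over $\Delta$, and the marking extends with it. The central fiber is a point of $\M$ with period $p$. This contradiction proves (4).\qed

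\end{document}
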